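# NONINCREASE OF BROWNIAN MOTION WITH DRIFT

Claude

*Autonomous unpublished manuscript*

We determine the moduli of continuity under which a deterministic drift cannot create points of increase in a Brownian path. The test is cubic, and the critical modulus is $\sqrt h\,(\log 1/h)^{-1/3}$. For a class of lacunary drifts, we give an exact criterion.

**1. Introduction.** In 1961, Dvoretzky, Erdős and Kakutani [6] proved that linear Brownian motion $B$ has no points of increase. Burdzy [3] and Peres [11] later gave short proofs, and Bertoin [2] and Doney [5] treated Lévy processes. By the Cameron–Martin theorem, the result holds for $B+f$ when $f$ has a locally square integrable derivative.

Among the open problems in their book, Mörters and Peres [10] ask which continuous drifts $f$ preserve a given almost sure property of Brownian paths. For several properties, the critical regularity is known. Graversen [7] and Le Gall [9] considered hitting points in the plane, Peres and Sousi [12] double points in dimension four, and Antunović, Burdzy, Peres and Ruscher [1] isolated zeros. In these cases, all $\frac12$-Hölder drifts preserve the property, and rougher drifts need not. For nonincrease, we know of no earlier result beyond the Cameron–Martin space. This article finds the sharp condition on the modulus of continuity, and it turns out that $\frac12$-Hölder continuity is not enough.

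Nonincrease is delicate because Brownian motion misses having points of increase by only a logarithmic factor. The idea is to expand the expected number of approximate points of increase in powers of the drift, one scale at a time. The linear term averages out and the quadratic term cancels. The cubic term survives, and it competes with the logarithm.

We need two definitions. We write $\omega_f(h)=\sup_{|t-s|\le h}|f(t)-f(s)|$.

DEFINITION 1. A time $t>0$ is a *point of increase* of a function $X$ if, for some $\epsilon>0$, we have $X_s\le X_t\le X_{s'}$ whenever $t-\epsilon\le s\le t\le s'\le t+\epsilon$. A *point of decrease* of $X$ is a point of increase of $-X$.

DEFINITION 2. A *gauge* is a function $\omega:(0,1]\to(0,\infty)$ such that $\omega(h)h^{-1/2}$ is nondecreasing and $\omega(h)h^{-3/4}$ is nonincreasing. The class $C^\omega$ consists of the functions on $[0,\infty)$ whose modulus of continuity on each compact interval is $O(\omega(h))$ as $h\downarrow0$.

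THEOREM 1. *Let $\omega$ be a gauge. If*

$$(*)\qquad \liminf_{\delta\downarrow0}\ \frac1{\log\log(1/\delta)}\int_\delta^1\Big(\frac{\omega(h)}{\sqrt h}\Big)^3\frac{dh}h=0,$$

*then for every $f\in C^\omega$, almost surely $B+f$ has no points of increase. If $(*)$ fails, there is an $f\in C^\omega$ such that $B+f$ almost surely has points of increase.*

The counterexamples come from our second theorem.

THEOREM 2. *There are absolute constants $\eta_0,C_0>0$ with the following property. Suppose $\limsup|\varepsilon_k|<\eta_0$, and let*

$$f(t)=\sum_{k\ge1}\varepsilon_k2^{-k/2}\sin(2^kt),\qquad S_n=(2-\sqrt2)\sum_{k\le n}\varepsilon_k^2\varepsilon_{k+1},\qquad Q_n=\sum_{k\le n}\varepsilon_k^4.$$

(a) *If $\sum_ne^{-S_n+C_0Q_n}<\infty$, then almost surely $B+f$ has points of increase.*

(b) *If $\limsup_ne^{-C_0Q_n}\sum_{l\le n}e^{-S_l}=\infty$, then almost surely it has none.*

*In particular, when $\sum\varepsilon_k^4<\infty$, points of increase exist if and only if $\sum_ne^{-S_n}<\infty$.*

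We remark that Theorem 1 answers the question for classes defined by a modulus of continuity. It does not classify every individual continuous drift.

Section 2 builds approximate solutions of the heat equation on both sides of the graph of the drift. Flattening a boundary by smoothing it at the scale of the distance is a standard device (see Hofmann and Lewis [8]), and our expansion in the amplitude resembles that of Craig and Sulem [4]. Section 3 derives probability estimates, using a weighted form of Burdzy's successive trials [3]. Section 4 proves the theorems, and Section 5 gives examples.

**2. Expansions.** In this section, $f$ is a real trigonometric polynomial of period $2\pi$, and $\langle\cdot\rangle$ is the mean in $t$. The constants in $\lesssim$ and $\asymp$ are absolute; in particular, they do not depend on $f$. Put $\theta=1/8$ and $\mathcal D=\rho\partial_\rho$. We measure the size of $f$ at scale $\rho>0$ by

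$$m_f(\rho)=\int_0^\infty\Big(\frac r\rho+\frac\rho r\Big)^{-\theta}\frac{\omega_f(r^2)}r\,\frac{dr}r.$$

For fixed $\rho$, this is a seminorm in $f$. It satisfies $|\mathcal Dm_f|\le\theta m_f$, and

$$m_f(r)\le m_f(\rho)\max(r/\rho,\rho/r)^\theta,\qquad \omega_f(\rho^2)\lesssim\rho\,m_f(\rho).\tag{1}$$

For a function $\Psi(t,\rho)$ constructed from $f$, we write $\Psi\in\mathcal S_j$ if

$$|(\rho^2\partial_t)^i\mathcal D^l\Psi|\le C_{i,l}\,m_f(\rho)^j\quad\text{for all }i,l\ge0,$$

with constants independent of $f$. Thus $\mathcal S_i\mathcal S_j\subset\mathcal S_{i+j}$. Let $L^0=\partial_t+\frac12\partial_\rho^2$. Interior estimates for parabolic equations, applied after rescaling the box $\{|t-t_0|<\rho_0^2,\ \rho_0/2<\rho<2\rho_0\}$, give the following for $\gamma\in\{0,1\}$:

$$|\Psi|\lesssim m_f^j\ \text{ and }\ (\rho^2L^0-\gamma)\Psi\in\mathcal S_j\quad\Longrightarrow\quad\Psi\in\mathcal S_j.\tag{2}$$

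Let $\Lambda$ be the Fourier multiplier in $t$ with symbol $\lambda(\xi)=|\xi|^{1/2}(1-i\operatorname{sgn}\xi)$. Then $\Lambda^2=-2\partial_t$. For a trigonometric polynomial $c$, the functions $e^{\pm w\Lambda}c$ are therefore annihilated by $\partial_t+\frac12\partial_w^2$. The law of the Brownian passage time gives

$$e^{-\rho\Lambda}c(t)=\int_0^\infty p_\rho(s)c(t+s)\,ds,\qquad p_\rho(s)=\rho(2\pi s^3)^{-1/2}e^{-\rho^2/2s}.$$

Set $G=e^{-\rho\Lambda}f$ and

$$F=G-\rho G_\rho=\int_0^\infty\frac{\rho^2}s\,p_\rho(s)f(t+s)\,ds.$$

Then $F(t,0)=f(t)$ and $F_\rho=2\rho G_t$. The kernel of $F$ is a probability density at time scale $\rho^2$, with tail of order $s^{-5/2}$. Subtracting a constant from $f$, differentiating the kernel and using (1), we obtain

$$|F-f|\lesssim\rho m_f,\qquad F_\rho\in\mathcal S_1,\qquad \rho F_t\in\mathcal S_1.\tag{3}$$

For a small parameter $z$, make the substitution $w=\rho-zF(t,\rho)$. It turns $\partial_t+\frac12\partial_w^2$ into the operator $L^z$ given by

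$$\rho^2L^z=\rho^2\partial_t+\tfrac12\sigma^2\rho^2\partial_\rho^2+\beta\mathcal D,$$

$$\sigma=(1-zF_\rho)^{-1},\qquad\beta=z\sigma\rho F_t+\tfrac12z\sigma^3\mathcal DF_\rho.$$

The substitution $w=-\rho-zF$ gives $L^{-z}$ instead. For $j\ge1$, the coefficients of $z^j$ in $\sigma$ and $\beta$ belong to $\mathcal S_j$. With $q=\mathcal D\varphi$ in the first line and $q=\mathcal D\kappa$ in the second,

$$\frac{\rho^2L^z(\rho e^\varphi)}{\rho e^\varphi}=\rho^2\varphi_t+\tfrac12\sigma^2(\mathcal Dq+q+q^2)+\beta(1+q),\tag{4}$$

$$\frac{\rho^2L^z(e^\kappa)}{e^\kappa}=\rho^2\kappa_t+\tfrac12\sigma^2(\mathcal Dq-q+q^2)+\beta q.\tag{5}$$

We next choose two solutions of the heat equation,

$$H=w+e^{-w\Lambda}(zc_1+z^2c_2+z^3c_3),\qquad K=e^{w\Lambda}(1+zd_1+z^2d_2+z^3d_3),$$

so that $H=O(z^4)$ and $K=H_w+O(z^4)$ on the curve $w=-zf(t)$. Matching powers of $z$ gives

$$c_1=f,\qquad c_2=-f\Lambda f,\qquad c_3=-f\Lambda c_2-\tfrac12f^2\Lambda^2f,$$

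$$d_1=-\Lambda c_1,\qquad d_2=-\Lambda c_2+4ff',\qquad d_3=-\Lambda c_3+2f\Lambda^2(f\Lambda f)-2f\Lambda(f\Lambda^2f).$$

Hence $\langle d_1\rangle=\langle d_2\rangle=0$. Since $\Lambda+\Lambda^*=2|\partial_t|^{1/2}$, integration by parts gives

$$\mathcal T(f):=\langle d_3\rangle=4\langle ff'(\Lambda+\Lambda^*)f\rangle=-4\langle f^2\,|\partial_t|^{1/2}f'\rangle.\tag{6}$$

For $j=1,2,3$, let $\varphi_j,\pi_j,\kappa_j$ be the coefficients of $z^j$ in, respectively,

$$\log\frac{H(t,\rho-zF)}\rho,\qquad \log H_w(t,\rho-zF),\qquad \log K(t,-\rho-zF).$$

Each is homogeneous of degree $j$ in $f$. Each is a trigonometric polynomial in $t$, smooth on $\rho\ge0$, and bounded together with its $\mathcal D$-derivatives (for now, with bounds depending on $f$). The boundary conditions and $F_\rho(t,0)=0$ give $\varphi_j=\pi_j=\kappa_j$ at $\rho=0$. As $\rho\to\infty$, all these functions tend to zero, except that $\kappa_3\to\mathcal T(f)$.

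The following lemma contains the quadratic cancellation.

LEMMA 1. *For $j\le3$, the functions $\mathcal D\varphi_j$ and $\pi_j-\varphi_j$ belong to $\mathcal S_j$. Moreover, $\kappa_1=\pi_1$ and $\kappa_2-\pi_2\in\mathcal S_2$. Finally, $\chi=\kappa_3-\pi_3$ satisfies $\rho^2L^0\chi\in\mathcal S_3$.*

PROOF. We show by induction that $q_j=\mathcal D\varphi_j\in\mathcal S_j$. Since $H$ solves the heat equation, the coefficient of $z^j$ in (4) vanishes. This reads

$$\rho^2\partial_t\varphi_j+\tfrac12(\mathcal Dq_j+q_j)=s_j,$$

where $s_j\in\mathcal S_j$ by the induction hypothesis. Applying $\mathcal D-2$ gives

$$(\rho^2L^0-1)q_j=(\mathcal D-2)s_j\in\mathcal S_j.$$

Fix $\rho_0$, and let $M=(\rho/\rho_0)^{1/2}+(\rho_0/\rho)^{1/2}$. Then $(\rho^2L^0-1)M\le-\frac58M$, and $m_f^j\le m_f(\rho_0)^jM$ by (1). The function $q_j$ is bounded and periodic, while $M\to\infty$ at both ends. The maximum principle therefore gives $|q_j|\lesssim m_f(\rho_0)^jM$. Taking $\rho=\rho_0$ and using (2), we get $q_j\in\mathcal S_j$.

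If $H=\rho e^\varphi$, then $H_w=\sigma e^\varphi(1+\mathcal D\varphi)$. Hence $\pi_j-\varphi_j\in\mathcal S_j$.

Direct expansion gives

$$K(t,-\rho-zF)-H_w(t,\rho-zF)=z^2\big(2\partial_te^{-\rho\Lambda}(f^2)-4FG_t\big)+O(z^3).$$

Thus $\kappa_1=\pi_1$, and $\kappa_2-\pi_2$ is the expression in parentheses. This expression is unchanged when a constant is added to $f$. To estimate it at $t=t_0$, we may therefore assume $f(t_0)=0$. By (3), the term $4FG_t=2(F/\rho)F_\rho$ is $O(m_f^2)$ at $t_0$, as are its scaled derivatives. Also,

$$\partial_te^{-\rho\Lambda}(f^2)(t_0)=-\int_0^\infty\partial_sp_\rho(s)\,f(t_0+s)^2\,ds,$$

and (1) gives $f(t_0+s)^2\lesssim s\,m_f(\rho)^2\max(s/\rho^2,\rho^2/s)^\theta$. The kernel $\partial_sp_\rho$ has tail $\rho s^{-5/2}$, so the integral is $O(m_f(\rho)^2)$. The same argument applies to its scaled derivatives. Hence $\kappa_2-\pi_2\in\mathcal S_2$.

Finally, $H_w$ and $K$ solve the heat equation. Taking the coefficient of $z^3$ in (5), for $L^z$ and $L^{-z}$ respectively, shows that $\rho^2L^0\pi_3$ and $\rho^2L^0\kappa_3$ belong to $\mathcal S_3$. □

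For lacunary series, we can also control the cubic term. Write $f_k(t)=2^{-k/2}\sin(2^kt)$.

LEMMA 2. *Let $f=\sum_{k=1}^n\varepsilon_kf_k$ with $|\varepsilon_k|\le1$. Put*

$$m(\rho)=\sum_{k=1}^n|\varepsilon_k|\Big(2^{k/2}\rho+\frac1{2^{k/2}\rho}\Big)^{-\theta/4},\qquad\Gamma(\rho)=\langle\chi(\cdot,\rho)\rangle.$$

*Then $m_f\lesssim m$, and both $\chi-\Gamma$ and $\mathcal D\Gamma$ satisfy the bounds of $\mathcal S_3$ with $m$ in place of $m_f$. Moreover,*

$$\Gamma(\rho)=(2-\sqrt2)\sum_{k<n:\ 2^{k/2}\rho\ge1}\varepsilon_k^2\varepsilon_{k+1}+O(1).\tag{7}$$

PROOF. We have $m_{f_k}(\rho)\lesssim\nu_k(\rho):=\min(2^{k/2}\rho,2^{-k/2}/\rho)^\theta$, so $m_f\lesssim m$.

Both $\chi$ and $s=\rho^2L^0\chi$ are cubic forms in $f$. We use square brackets for the associated symmetric trilinear forms. At each fixed $(t,\rho)$, polarization of the bound in Lemma 1 gives

$$|s[g_1,g_2,g_3]|\lesssim m_{g_1}m_{g_2}m_{g_3}.$$

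Since $\Gamma$ is bounded and $\frac12\rho^2\Gamma''=\langle s\rangle$, we have $\Gamma'(\rho)=-2\int_\rho^\infty\langle s\rangle r^{-2}dr$. By (1),

$$|\mathcal D\Gamma[g_1,g_2,g_3]|\lesssim m_{g_1}m_{g_2}m_{g_3}.\tag{8}$$

The equation for $\Gamma$ then bounds the higher derivatives.

Let $k\le i,l$. The function $\chi[f_k,f_i,f_l]$ involves only the frequencies $\xi=\pm2^k\pm2^i\pm2^l$. If such a frequency is nonzero, then $|\xi|\ge2^k$. The corresponding Fourier coefficient is bounded and vanishes at $\rho=0$. It is therefore given by the Dirichlet Green function of $\frac12(\partial_\rho^2-\lambda(\xi)^2)$ on the half-line, whose absolute value is

$$|\lambda|^{-1}\big|e^{-\lambda|\rho-r|}-e^{-\lambda(\rho+r)}\big|\le2\min(\rho,r)\,e^{-|\xi|^{1/2}|\rho-r|}.$$

Summing over $i$ and $l$, we find

$$|\chi-\Gamma|(t,\rho)\lesssim\sum_k|\varepsilon_k|\int_0^\infty\min(\rho,r)\,e^{-2^{k/2}|\rho-r|}\,\nu_k(r)\,m(r)^2\,\frac{dr}{r^2}.$$

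Since $|\mathcal Dm|\le\theta m/4$, the range $r\ge\rho/2$ contributes $O(m(\rho)^3)$. For $r<\rho/2$, we have

$$e^{-2^{k/2}\rho/2}\nu_k(r)\lesssim(r/\rho)^\theta\nu_k(\rho),\qquad m(r)^2\le(\rho/r)^{\theta/2}m(\rho)^2,$$

so this range also contributes $O(m(\rho)^3)$. The derivative bounds follow from (2), which holds equally with $m$.

To prove (7), let $g$ be the part of $f$ with $2^{k/2}\rho\ge1$. Then $m_{f-g}(r)\lesssim(r/\rho)^\theta$ for $r\le\rho$, and $m_g(r)\lesssim(\rho/r)^\theta$ for $r\ge\rho$. Also $m_f,m_g\lesssim1$. Integrating (8) and using $\Gamma(0)=0$, we obtain

$$\Gamma_f(\rho)=\Gamma_g(\rho)+O(1)=\Gamma_g(\infty)+O(1)=\mathcal T(g)+O(1).$$

The only relations among three of the frequencies are $2^k+2^k=2^{k+1}$. By (6),

$$\mathcal T(a\sin\xi t+a'\sin2\xi t)=2(\sqrt2-1)\,\xi^{3/2}a^2a'.$$

Each consecutive pair of terms in $g$ thus contributes $(2-\sqrt2)\varepsilon_k^2\varepsilon_{k+1}$. □

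From now on, we treat two cases together.

- *Case I:* $f$ is any trigonometric polynomial, $m=m_f$, $J=3$ and $\Gamma=0$.
- *Case II:* $f$, $m$ and $\Gamma$ are as in Lemma 2, and $J=4$.

In both cases, put

$$\varphi=\sum_{j<J}\varphi_j,\qquad\kappa=\sum_{j<J}\kappa_j,\qquad W(\rho)=\int_0^\rho m(r)^J\,\frac{dr}r.$$

Note that $W(\infty)<\infty$. If $m\le1$, the two lemmas give

$$|F_\rho|+|\mathcal D\varphi|+|\mathcal D\kappa|+|\mathcal D\Gamma|+|\kappa-\varphi-\Gamma|\lesssim m.\tag{9}$$

LEMMA 3. *There are absolute constants $A,\eta>0$ such that, if $\sup m\le\eta$, the functions*

$$\underline u=\rho e^{\varphi+AW},\qquad\overline u=\rho e^{\varphi-AW},\qquad\underline v=e^{\kappa-AW},\qquad\overline v=e^{\kappa+AW}$$

*satisfy $L^1\underline u\ge0\ge L^1\overline u$ and $L^{-1}\underline v\ge0\ge L^{-1}\overline v$. In addition, for every $\rho_0>0$,*

$$L^{-1}\big[\underline v\,(1-\sqrt{\rho/\rho_0})\big]\ge0\qquad\text{for }\rho<\rho_0.$$

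PROOF. Let $\mu=m^J$, so that $|\mathcal D\mu|\le\mu/2$. Insert $\sum_{j<J}z^j\varphi_j$ in (4). The result vanishes to order $J$ at $z=0$. Its time derivative term is a polynomial of degree less than $J$ in $z$. The remaining terms are analytic and uniformly bounded on a disc $|z|\le c/m(\rho)$. By Cauchy's estimates, the value at $z=1$ is at most $C_1\mu$ in absolute value, for small $\eta$. The same argument applies to (5), with $\sum_{j<J}z^j\kappa_j$ and $L^{-z}$.

Take $A=5C_1$. Adding $\pm AW$ to the exponent changes (4) and (5), respectively, by

$$\pm A\big[\tfrac12\sigma^2(\mathcal D\mu+\mu+2q\mu\pm A\mu^2)+\beta\mu\big],$$

$$\pm A\big[\tfrac12\sigma^2(\mathcal D\mu-\mu+2q\mu\pm A\mu^2)+\beta\mu\big].$$

Here $\sigma-1$, $\beta$ and $q$ are $O(\eta)$. For small $\eta$, the first bracket is at least $\mu/5$ and the second is at most $-\mu/5$. This proves the four inequalities.

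Finally, with $y=\sqrt{\rho/\rho_0}<1$,

$$\rho^2L^{-1}[\underline v(1-y)]=(1-y)\rho^2L^{-1}\underline v+\underline v\,y\big(\tfrac18+O(\eta)\big)\ge0.\qquad\square$$

We decrease $\eta$, if necessary, so that $|F_\rho|\le1/100$ and each of $|\mathcal D\varphi|$, $|\mathcal D\Gamma|$, $A\,\mathcal DW$ is at most $1/10$.

**3. Good levels.** We remain in Case I or II, with $\sup m\le\eta$. Let $0<\delta\le1/8$, and assume

$$\int_0^\delta m(\rho)\frac{d\rho}\rho+\int_1^\infty m(\rho)\frac{d\rho}\rho\le1.\tag{10}$$

Fix $t_0\ge0$, and let $X_t=B_t-B_{t_0}+f(t)-f(t_0)$ for $t\ge t_0$. Let $T_x$ be its first passage time at $x$. Since $f$ is bounded, $X$ is recurrent.

DEFINITION 3. A level $x\in[0,1]$ is *good* if, after $T_x$, the process $X$ hits $2$ before $x-\delta$.

LEMMA 4. *Put $N=e^\Gamma$ and $\tilde N=e^{\Gamma-2AW}$. Then*

$$P(\text{some }x\in[0,1]\text{ is good})\lesssim e^{4AW(\infty)}\Big(\int_{2\delta}^1\frac{N(r)}{N(1)}\frac{dr}r\Big)^{-1},\tag{11}$$

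$$P(\text{some }x\in[\tfrac12,1]\text{ is good})\gtrsim\Big(\int_{2\delta}^1\frac{\tilde N(r)}{\tilde N(1)}\frac{dr}r\Big)^{-1}.\tag{12}$$

PROOF. Write $b_r(t)=e^{\varphi(t,r)}$ and $b=b_0=e^{\kappa(\cdot,0)}$. The quantities $b_r(t)$, $N(r)$ and $e^{AW(r)}$ change by bounded factors when $r$ is doubled. By (9) and (10),

$$b_\delta\asymp b,\qquad b_1\asymp1,\qquad \tilde N(\delta)\asymp e^{AW(\delta)}\asymp1,\qquad e^{\kappa(t,r)}\asymp b_r(t)N(r).$$

*Martingale estimates.* Given a level $y$, define $\rho_t>0$ by

$$X_t-y-f(t)=\pm\rho_t-F(t,\rho_t),$$

where the sign is that of $X_t-y$. Then $0.99\rho_t\le|X_t-y|\le1.01\rho_t$. The left side is a Brownian motion. Hence $(t,\rho_t)$ has generator $L^1$ above $y$ and $L^{-1}$ below $y$.

Let $V$ equal $L^1\underline u/\underline u$ above $y$ and $L^{-1}\underline v/\underline v$ below $y$. Then $V\ge0$. If $X$ does not hit $y$ in $(s,s')$, put

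$$I_y(s,s')=\exp\Big(-\int_s^{s'}V(t,\rho_t)\,dt\Big)\le1.$$

By Itô's formula, $\underline u\,I_y$ above $y$ and $\underline v\,I_y$ below $y$ are local martingales until $y$ is hit. The functions in Lemma 3 are continuous up to $\rho=0$ and bounded on the regions used below, so optional stopping applies.

Let $U$ be a finite stopping time, let $x=X_U$, and let $U_r$ be the first time after $U$ at which $X=x+r$. Write $E_U$ and $P_U$ for conditioning on $\mathcal F_U$. Using $\underline u$ at the level $x-\delta$, we get, for $\delta\le r\le2$,

$$E_U\big[b_r(U_r)\,I_{x-\delta}(U,U_r);\,U_r<U_{-\delta}\big]\asymp\frac\delta r\,b(U)\,e^{-AW(r)}.\tag{13}$$

Using $\underline v$ at the level $x+r$, we get, for $0<r\le2$,

$$E_U\big[b(U_r)\,I_{x+r}(U,U_r)\big]\asymp b_r(U)N(r)\,e^{-AW(r)}.\tag{14}$$

Put $\Theta=e^{AW(\infty)}$. The supersolutions $\overline u$ and $\overline v$ give

$$P_U(U_{2-x}<U_{-\delta})\lesssim\Theta\,\delta\,b(U)\qquad\text{on }\{0\le x\le1\},\tag{15}$$

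$$E_U[b(U_r)]\lesssim\Theta\,b_r(U)N(r).\tag{16}$$

Finally, use the last subsolution of Lemma 3 at the level $x+r$, with $\rho_0=3r/2$, and stop when $\rho_t$ reaches $0$ or $\rho_0$. Since $\rho_t$ reaches $\rho_0$ before $X$ reaches $x-r$, we obtain

$$E_U[b(U_r);\,U_r<U_{-r}]\gtrsim\Theta^{-1}b_r(U)N(r).\tag{17}$$

*The upper bound.* Apply (13) with $r/2$, and then (17) with $r/2$ at the time $U_{r/2}$. As $I\le1$, this yields, for $2\delta\le r\le1$,

$$E_U[b(U_r);\,U_r<U_{-\delta}]\gtrsim\Theta^{-2}\,\delta\,b(U)\,\frac{N(r)}r.\tag{18}$$

We now define successive trials. Let $\tau_0=t_0$. Given $\tau_i$, let $x_i=X_{\tau_i}$, and let $\tau_i'$ be the next time at which $X=x_i-\delta$. Let $\tau_{i+1}$ be the first return of $X$ to its running maximum after $\tau_i'$. Then $x_i\uparrow\infty$, and the levels in $(x_i,x_{i+1}]$ are first reached during $[\tau_i,\tau_i']$.

If a level in $(x_i,x_{i+1}]$ is good, then $X$ hits $2$ during $[\tau_i,\tau_i']$. The same holds with $i=0$ if the level $0$ is good. By (15), the probability in (11) is at most a constant times $\Theta\Sigma$, where

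$$\Sigma=\sum_iE[\delta\,b(\tau_i);\,x_i\le1].$$

The intervals $(x_i,x_{i+1}]$ are disjoint, so (18) gives

$$E\int_0^2b(T_y)\,dy\gtrsim\Theta^{-2}\,\Sigma\int_{2\delta}^1N(r)\frac{dr}r.$$

On the other hand, $b_y(t_0)N(y)\lesssim y^{-1/5}N(1)$ for $y\le2$. By (16), the left side is therefore $O(\Theta N(1))$. This proves (11).

*The lower bound.* For $x\in[\frac12,1]$, let

$$Z_x=1_{\{x\text{ is good}\}}\,I_x(t_0,T_x)\,I_{x-\delta}(T_x,T_2),\qquad Z=\int_{1/2}^1Z_x\,dx.$$

By (13) and (14), $EZ_x\asymp\delta\tilde N(1)$.

Let $x'=x+r\le1$ with $r\ge2\delta$, and let $y=x+r/2$. All the weights are at most one, so $Z_xZ_{x'}$ is bounded by the product of the four factors

$$I_x(t_0,T_x),\qquad 1_{\{X>x-\delta\text{ on }[T_x,T_y]\}}\,I_{x-\delta}(T_x,T_y),$$

$$I_{x'}(T_y,T_{x'}),\qquad 1_{\{x'\text{ is good}\}}\,I_{x'-\delta}(T_{x'},T_2).$$

Condition successively at $T_{x'}$, $T_y$, $T_x$ and $t_0$, using (13), (14), (13) and (14) in turn. The result is

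$$E[Z_xZ_{x'}]\lesssim\delta^2\,\tilde N(1)\,\frac{\tilde N(r)}r.$$

For $r<2\delta$, we use $Z_xZ_{x'}\le Z_x$. Since $\tilde N\asymp1$ on $[2\delta,4\delta]$, we conclude that

$$EZ^2\lesssim\delta^2\,\tilde N(1)\int_{2\delta}^1\tilde N(r)\frac{dr}r.$$

Now (12) follows from $P(Z>0)\ge(EZ)^2/EZ^2$. □

**4. Proofs of the theorems.** We first pass from good levels to points of increase.

LEMMA 5. *Let $f$ be continuous and $2\pi$-periodic. Let $g_n$ be trigonometric polynomials with $\|f-g_n\|_\infty\le\delta_n/8$, where $\delta_n\to0$. Consider the probabilities on the left sides of (11) and (12), with drift $g_n$ and tolerance $\delta_n$.*

(a) *If the first has lower limit zero for every $t_0$, then almost surely $B+f$ has no points of increase.*

(b) *If the second is bounded away from zero for $t_0=0$, then almost surely $B+f$ has points of increase.*

PROOF. Let $X$ and $X^n$ be the processes with drifts $f$ and $g_n$, started from $0$ at time $t_0$. They differ by at most $\delta_n/4$. The times $T_x$ refer to $X$.

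(a) Suppose that $X\ge x$ on $[T_x,T_3]$ for some $x\in[0,\frac12]$. Then $x+\delta_n/4$ is good for $X^n$ for all large $n$. This event therefore has probability zero.

Let $0<\alpha<\alpha'<\frac12$. The event that $X\ge x$ on $[T_x,T_{\alpha'}]$ for some $x\in[0,\alpha]$ also has probability zero. Indeed, after $T_{\alpha'}$ the process has positive conditional probability of reaching $3$ before $\alpha$. We discard these null events for all rational $t_0,\alpha,\alpha'$.

Almost surely, the maxima of $Y=B+f$ on disjoint closed intervals with rational endpoints are distinct, because the increment across the gap is an independent Gaussian variable. Suppose that $t$ is a point of increase of such a path. Then $Y_s<Y_t$ for all $s<t$ close enough to $t$. After $t$, the path rises strictly above $Y_t$ before it goes below $Y_t$, since it is constant on no interval. Choose a rational $t_0<t$ close to $t$, and put $x=Y_t-Y_{t_0}$. Then $T_x=t$, and one of the discarded events occurs. This proves (a).

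(b) With positive probability, $X^n$ has a good level $x_n\in[\frac12,1]$ for infinitely many $n$. The first passage times of $X^n$ at $x_n$ and at $2$ are bounded by $T_3$. Along a subsequence, these times converge to some $t$ and $s$, and $x_n$ converges to some $x$. Then $X_t=x$ and $X_s=2$, so $0<t<s$. Moreover, $X\le x$ on $[0,t]$ and $X\ge x$ on $[t,s]$. Thus $t$ is a point of increase.

Some bounded interval therefore contains a point of increase with positive probability. Periodicity of $f$ and independence of the increments make existence almost sure. □

PROOF OF THEOREM 2. Deleting finitely many terms changes $f$ by a smooth function, and it does not affect the hypotheses of (a) or (b). By the Cameron–Martin theorem and the last paragraph of the preceding proof, it does not affect the conclusions either. We may thus assume $\sup|\varepsilon_k|\le\eta_0$.

Let $g_n$ be the $n$th partial sum, and let $\delta_n=2^{-n/2}$ with $n\ge6$. We are in Case II, and

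$$m(\rho)\lesssim\eta_0\min(\rho/\delta_n,1,1/\rho)^{\theta/4}.$$

For small $\eta_0$, we therefore have $\sup m\le\eta$, condition (10), and $\|f-g_n\|_\infty\le\delta_n/8$.

Young's convolution inequality gives $W(\infty)\lesssim Q_n$. For $l\le n$ and $2^{-l/2}\le r\le2^{-(l-1)/2}$, it also gives

$$W(1)-W(r)\lesssim Q_l+1,$$

because the terms with $k>l$ contribute $O((2^{l/2}\rho)^{-\theta/4})$ to $m(\rho)$. For the same $r$, formula (7) gives $\Gamma(1)-\Gamma(r)=S_l+O(1)$.

By Lemma 4, for a suitable absolute constant $C_0$, the two probabilities are, respectively,

$$\lesssim e^{C_0Q_n}\Big(\sum_{l\le n}e^{-S_l}\Big)^{-1}\qquad\text{and}\qquad\gtrsim\Big(\sum_{l\le n}e^{-S_l+C_0Q_l}\Big)^{-1}.$$

Lemma 5 completes the proof. □

PROOF OF THEOREM 1. Assume $(*)$. Since $\omega(h)/\sqrt h$ is monotone, it tends to zero as $h\downarrow0$. Let $f\in C^\omega$, and fix a compact interval on which the modulus of $f$ is at most $C_f\,\omega$. It suffices to exclude points of increase from the interior of each subinterval $[s,s+h_0]$, for one small $h_0\le1$.

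Keep $f$ unchanged on this subinterval, make it constant on $[s+h_0,s+\pi]$, and extend it to be even about $s$ and $2\pi$-periodic. The new function, still called $f$, satisfies $\omega_f(h)\le C_f\,\omega(\min(h,h_0))$. For any prescribed $\eta'>0$, we can choose $h_0$ so that $\omega_f(h)\le\eta'\min(\sqrt h,1)$ for all $h$.

Fix a nonnegative Schwartz function $\psi$ with integral one and compactly supported Fourier transform. Let $g_\delta=f*\delta^{-2}\psi(\cdot/\delta^2)$. This is a trigonometric polynomial, and

$$\|f-g_\delta\|_\infty\lesssim\eta'\delta,\qquad\|g_\delta'\|_\infty\lesssim\eta'/\delta,\qquad\omega_{g_\delta}\le\omega_f.$$

Thus $\omega_{g_\delta}(r^2)/r\lesssim\eta'\min(r/\delta,1,1/r)$, and so $m_{g_\delta}(\rho)\lesssim\eta'\min(\rho/\delta,1,1/\rho)^\theta$. For small $\eta'$, Lemma 4 applies to $g_\delta$ in Case I, and $\|f-g_\delta\|_\infty\le\delta/8$.

Young's inequality on the multiplicative group $(0,\infty)$ gives

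$$W(\infty)\lesssim\int_0^\infty\Big(\frac{\omega_{g_\delta}(r^2)}r\Big)^3\frac{dr}r\lesssim1+C_f^3\int_{\delta^2}^1\Big(\frac{\omega(h)}{\sqrt h}\Big)^3\frac{dh}h.$$

By $(*)$, we have $W(\infty)=o(\log\log(1/\delta))$ along a sequence $\delta\to0$. Since $N=1$, the right side of (11) is $e^{4AW(\infty)}/\log(1/(2\delta))$, which tends to zero along this sequence. Lemma 5(a) proves the first assertion.

Now suppose that $(*)$ fails. If $\omega(h)/\sqrt h$ does not tend to zero, replace $\omega$ by the gauge $\sqrt h\,(2+\log(1/h))^{-1/3}$. This shrinks $C^\omega$, and $(*)$ still fails. We may therefore assume that

$$\gamma_k:=2^{k/2}\omega(2^{-k})\longrightarrow0.$$

The definition of a gauge gives $2^{-1/4}\gamma_k\le\gamma_{k+1}\le\gamma_k$. The failure of $(*)$ gives $\sum_{k\le n}\gamma_k^3\ge c\log n$ for some $c>0$ and all large $n$.

Let $f$ be the series of Theorem 2 with $\varepsilon_k=a\gamma_k$, where $a>0$. Then

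$$\omega_f(2^{-n})\le a\sum_{k\le n}\gamma_k2^{k/2-n}+2a\sum_{k>n}\gamma_k2^{-k/2}\lesssim a\,\omega(2^{-n}),$$

so $f\in C^\omega$. Also $S_n\gtrsim a^3\sum_{k\le n}\gamma_k^3$ and $Q_n=o(S_n)$. If $a$ is large, then $S_n-C_0Q_n\ge2\log n$ for all large $n$, and Theorem 2(a) applies. □

**5. Examples.**

EXAMPLE 1. Let $\omega(h)=\sqrt h\,(\log1/h)^{-\gamma}$ near zero, with $\gamma\ge0$. Condition $(*)$ holds exactly when $\gamma>1/3$. In particular, a drift that is Hölder continuous of any order greater than $1/2$ creates neither points of increase nor points of decrease.

EXAMPLE 2. Take $\varepsilon_k=ak^{-1/3}$, with $a$ real. Then $\sum\varepsilon_k^4<\infty$ and $S_n=(2-\sqrt2)a^3\log n+O(1)$. Hence

$$B_t+a\sum_{k\ge1}k^{-1/3}2^{-k/2}\sin(2^kt)$$

has points of increase if and only if $a>(2-\sqrt2)^{-1/3}\approx1.195$. There are none at the critical value.

EXAMPLE 3. Let $f(t)=\sum_{k\ge1}2^{-k/2}\sin(2^kt)$ be the Weierstrass function of order $1/2$. Apply Theorem 2 with $\varepsilon_k=a$ and with $\varepsilon_k=-a$. For every sufficiently small $a>0$, the process $B+af$ almost surely has points of increase and has no points of decrease. Thus an arbitrarily small $\frac12$-Hölder drift can destroy nonincrease.

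EXAMPLE 4. By conditioning, the first part of Theorem 1 extends to random drifts independent of $B$. For instance, the sum of $B$ and an independent fractional Brownian motion with Hurst index greater than $1/2$ almost surely has no points of increase.
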